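\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Primitive divisors over abelian fields]
{Primitive divisors of Lucas and Lehmer sequences over quadratic and abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier listed the Lucas and Lehmer sequences with rational parameters whose
$n$-th term lacks a primitive divisor for $n\le 30$, apart from a few small
$n$, and Bilu, Hanrot and Voutier showed that there are none for $n>30$. We
extend the list to all imaginary quadratic fields at once; the bound is still
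$30$. Over an arbitrary abelian number field we prove the bound $15000$,
whatever the degree, provided that the ratio of the roots has no conjugate on
the unit circle. Under the same proviso, the bound in Schinzel's primitive
divisor theorem depends only on the degree over the maximal abelian extension
of the rationals.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. Suppose that $(\al+\be)^2$ and $\al\be$ are non-zero
coprime integers of $k$ and that $\al/\be$ is not a root of unity. The
{\it Lehmer sequence over $k$} attached to $\al$ and $\be$ is given by
$u_n=(\al^n-\be^n)/(\al-\be)$ for odd $n$ and
$u_n=(\al^n-\be^n)/(\al^2-\be^2)$ for even $n$. When $\al+\be\in k$, the first
formula, used for all $n$, gives a {\it Lucas sequence over $k$}. A
{\it primitive divisor} of $u_n$ is a prime ideal of $k$ which divides $u_n$
and is prime to $(\al^2-\be^2)^2u_3\dotsm u_{n-1}$ in the Lehmer case, and to
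$(\al-\be)^2u_2\dotsm u_{n-1}$ in the Lucas case. Put
\[
\ga=\frac{\al}{\be},\qquad
\tau=\ga+\ga^{-1}=\frac{(\al+\be)^2}{\al\be}-2\in k .
\]

From now on $\ga$ may be any non-zero algebraic number other than a root of
unity, and $\tau=\ga+\ga^{-1}$. We call $\ga$ {\it $n$-defective} if there is
no prime ideal of $\Q(\ga)$ modulo which $\ga$ is a unit of order $n$. This
property depends only on $\tau$. Since $\al$ and $\be$ are coprime, for
$n\ge3$ the term $u_n$ of either sequence lacks a primitive divisor exactly
when $\al/\be$ is $n$-defective.

For $k=\Q$ the problem is solved. Voutier \cite[Theorem 1]{Vou} found all
Lehmer sequences whose $n$-th term has no primitive divisor for $6<n\le30$,
$n\ne8,10,12$, and Bilu, Hanrot and Voutier \cite[Theorem 1.4]{BHV} proved his
conjecture that there are none for $n>30$. For the remaining $n$ there are
infinitely many; see \cite{Abo,BHV}. Writing $\tau+2$ in lowest terms, one sees
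that these results cover precisely the $\ga$ with $\tau\in\Q$.

Much less is known for other fields. Schinzel \cite{Sch2} proved that if $\ga$
has degree $d$ and is $n$-defective, then $n$ is bounded in terms of $d$. For
quotients of coprime integers Stewart \cite{Ste} obtained the bound
$\max(2(2^d-1),e^{452}d^{67})$, and Bilu and Luca \cite[Theorem 4.2]{BL} gave
an explicit bound in terms of $d$ for all $\ga$. Real quadratic units were
studied by Flatters \cite{Fla}.

Our first result extends the theorems of \cite{Vou} and \cite{BHV} to every
imaginary quadratic field.

\begin{theorem}\label{thm:quad}
{\rm (i)} Let $\tau$ lie in an imaginary quadratic field and let $n>6$,
$n\ne8,10,12$. Then $\ga$ is $n$-defective if and only if $(n,\tau)$ appears in
Table~{\rm\ref{tab:main}}. In particular, for $n>30$ the $n$-th term of every
Lucas or Lehmer sequence over an imaginary quadratic field has a primitive
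divisor. No irrational entry of the table comes from a Lucas sequence over
such a field.

{\rm (ii)} If $\tau$ is a real quadratic irrational with no conjugate in
$[-2,2]$, then $\ga$ is not $n$-defective for any $n>30$.

{\rm (iii)} No $\ga$ of degree at most two is $n$-defective for any $n>30$.
\end{theorem}

\begin{table}[ht]
\caption{}\label{tab:main}
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{||c|c|c||}\hline
$n$ & rational $\tau$ & irrational $\tau$ \\ \hline
$7$ & $-\frac95,\ -\frac32,\ -\frac12,\ -\frac49,\ -\frac13,\ \frac54$
    & $\frac{-1\pm\sqrt{-3}}2,\ \frac{-3\pm\sqrt{-7}}2,\
       \frac{1\pm\sqrt{-7}}4,\ \frac{-5\pm\sqrt{-7}}8$ \\ \hline
$9$ & $\frac13,\ \frac12,\ \frac32$ & $\frac{1\pm\sqrt{-3}}2$ \\ \hline
$13$ & $-\frac32$ & \\ \hline
$14$ & $-\frac54,\ \frac13,\ \frac49,\ \frac12,\ \frac32,\ \frac95$
    & $\frac{1\pm\sqrt{-3}}2,\ \frac{3\pm\sqrt{-7}}2,\
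       \frac{-1\pm\sqrt{-7}}4,\ \frac{5\pm\sqrt{-7}}8$ \\ \hline
$15$ & $\frac43,\ \frac32$ & $1\pm\sqrt{-1}$ \\ \hline
$18$ & $-\frac32,\ -\frac12,\ -\frac13$ & $\frac{-1\pm\sqrt{-3}}2$ \\ \hline
$24$ & $\pm\frac12$ & $\pm\sqrt{-1}$ \\ \hline
$26$ & $\frac32$ & \\ \hline
$30$ & $-\frac32,\ -\frac43$ & $-1\pm\sqrt{-1}$ \\ \hline
\end{tabular}
\end{center}
\end{table}

The rational column is Table 2 of \cite{Vou} rewritten in terms of $\tau$, and
we rely on \cite{Vou,BHV} for its completeness. The irrational entries lie in
fields of class number one, so they all come from Lehmer sequences.

The next theorem gives a bound in which the degree does not appear at all.

\begin{theorem}\label{thm:ab}
Let $\tau$ lie in an abelian number field and have no conjugate in $[-2,2]$.
Then $\ga$ is not $n$-defective for any $n>15000$.
\end{theorem}

The condition on $\tau$ says that no conjugate of $\ga$ has modulus $1$. It
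holds whenever $\tau$ is not real, because complex conjugation commutes with
every automorphism of an abelian field. So if $k$ is abelian and
$(\al+\be)^2/\al\be$ is not real, then $u_n$ has a primitive divisor for all
$n>15000$. The same is true of $\al^n-\be^n$ for any non-zero coprime
cyclotomic integers with $|\al|\ne|\be|$.

The method applies to numbers of any degree over $\Q^{\rm ab}$, the maximal
abelian extension of $\Q$.

\begin{theorem}\label{thm:gen}
Let $\ga$ be $n$-defective and have no conjugate of modulus $1$. Put
$d=[\Q(\ga):\Q]$ and $D=[\Q^{\rm ab}(\ga):\Q^{\rm ab}]$, and let
$\varepsilon>0$.

{\rm (i)} We have $n\ll_\varepsilon D^{2+\varepsilon}$.

{\rm (ii)} If no quotient of two distinct conjugates of $\ga$ is a root of
unity, then $n\ll_\varepsilon d^{1+\varepsilon}$.
\end{theorem}

Examples in \S~5 show that the exponent $1$ in (ii) is best possible, and that
the bound in (i) cannot be lowered to $O(D)$.

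One would like to remove the condition on the conjugates from
Theorem~\ref{thm:ab}.

\begin{conjecture}
There is an absolute constant $n_0$ such that, for $n>n_0$, the $n$-th term of
every Lucas or Lehmer sequence over an abelian field has a primitive divisor.
\end{conjecture}

We have not proved this. The case left open is that of a real irrational $\tau$
with a conjugate in $(-2,2)$. It includes asking whether
$\xi+\xi^{-1}+\eta+\eta^{-1}-2\cos(2\pi/n)$ can be a unit for roots of unity
$\xi,\eta$ of order prime to $n$. That is a question of the type of Ih's
conjecture, outside the atoral setting of \cite{DH}. We also do not expect
$15000$ to be the best constant.

Section 2 collects the lemmas we need. Theorem~\ref{thm:quad} is proved in
\S~3 by comparing two estimates for a resultant. That totally real Thue
equations are tractable over imaginary quadratic fields was observed by Ga\'al,
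Jadrijevi\'c and Remete \cite{GJR}. In \S~4 we prove Theorems~\ref{thm:ab}
and~\ref{thm:gen}(i). The main point there is to control the primes dividing
$n$, at which $\ga$ may be very close to a root of unity. We do so by comparing
a power of $\ga$ with a power of its image under a decomposition group, in the
spirit of Dobrowolski \cite{Dob} and of Amoroso and Dvornicich \cite{AD}. At
the infinite places we reflect in the unit circle, as Dimitrov and Habegger
\cite{DH} do. Theorem~\ref{thm:gen}(ii) is proved in \S~5.

\section{Some Preliminary Lemmas}

\subsection{Quadratic values of $\tau$}

For $n\ge3$ put $m=\varphi(n)/2$. Let $F_n(X)$ be the minimal polynomial of
$2\cos(2\pi/n)$ and $\lambda_1,\dots,\lambda_m$ its roots. In this subsection
and in \S~3, $\tau$ is a quadratic irrational,
$q(X)=AX^2+BX+C$ is its primitive minimal polynomial over $\Z$, and
\[
N=|q(\lambda_1)\dotsm q(\lambda_m)| .
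\]
Thus $N$ is a positive integer, the absolute value of the resultant of $F_n$
and $q$.

\begin{lemma}\label{lem:res}
Let $n>6$, $n\ne8,10,12$.

{\rm (i)} $\ga$ is $n$-defective if and only if every prime factor of $N$
divides $n$.

{\rm (ii)} Let $n=p^en'$ with $p$ prime, $e\ge1$ and $p\nmid n'$. Let $Z$ be
the set of all $w+w^{-1}$ with $w\in\overline{\F}_p^{\,*}$ of order $n'$. The
exponent of $p$ in $N$ equals the number of roots of $q \bmod p$ in $Z$,
counted with multiplicity. It is therefore at most $2$, and it is $0$ unless
$p^2\equiv\pm1 \pmod{n'}$.

{\rm (iii)} If $n$ is odd, then $-\ga$ is $2n$-defective if and only if $\ga$
is $n$-defective.
\end{lemma}

\begin{proof}
(i) In characteristic $p\mid n$ there is no element of order $n$. For
$p\nmid n$, the roots of $F_n\bmod p$ are the $w+w^{-1}$ with $w$ of order $n$,
and the roots of $q\bmod p$ are the reductions of the $p$-integral conjugates
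of $\tau$. Finally, $p\mid N$ exactly when these two polynomials have a common
root.

(ii) An element of $Z$ lies in $\F_{p^f}$ if and only if
$p^f\equiv\pm1\pmod{n'}$, so the last sentence follows from the one before.
Work in $\overline{\Q}_p$, with $v(p)=1$. Each element of $Z$ is the reduction
of exactly $t$ of the $\lambda_j$, where $t=\varphi(p^e)$ if $n'\ge3$ and
$t=\varphi(p^e)/2$ if $n'\le2$. Write $\lambda_j=\xi\eta+(\xi\eta)^{-1}$, with
$\xi$ of order $n'$ and $\eta$ of order $p^e$, and put $\mu=\xi+\xi^{-1}$. Then
\[
\pi=\lambda_j-\mu=(\eta-1)(\xi-\xi^{-1}\eta^{-1})
\]
has valuation $1/t$. We have $q(\lambda_j)=a_0+a_1\pi+a_2\pi^2$, where
$a_0,a_1,a_2$ are integers of an unramified extension of $\Q_p$. The least $i$
for which $a_i$ is a unit is the multiplicity of $\mu$ as a root of
$q\bmod p$. If $i<t$, then $v(q(\lambda_j))=i/t$, and summing over $j$ gives
the assertion.

It remains to see that $i<t$, which is clear if $t\ge3$. If $t=1$, our
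conditions on $n$ give $p^e=2$ and $n'\ge7$. Then $4\not\equiv\pm1\pmod{n'}$,
so $i=0$. If $t=2$, they give $p^e\in\{3,4\}$ and $n'\ge3$. A double root would
lie in $\F_p$, so that $p\equiv\pm1\pmod{n'}$ and $n=12$. Hence $i\le1$.

(iii) As $F_{2n}(X)=\pm F_n(-X)$, the pairs $(n,\tau)$ and $(2n,-\tau)$ have
the same $N$. This number is odd by (ii) applied to $2n$. Now use (i).
\end{proof}

\begin{lemma}\label{lem:shape}
Let $n>6$, $n\ne8,12$, $n\not\equiv2\pmod4$, and let $\ga$ be $n$-defective.
Then either $N$ divides $p^2$ for a prime $p\mid n$, or
$n\in\{15,20,24,40\}$, or $m\ge24$ and $N<9m^2$.
\end{lemma}

\begin{proof}
Suppose that $N$ has two prime factors $p<p'$, with $p$ the smallest, and write
$n=p^en'$ as above. Since $n'$ divides $p^2\pm1$, no prime factor of $n$ other
than $p'$ exceeds $p$. So $N$ divides $(pp')^2$.

If $p=2$, then $n'\in\{3,5\}$ and $2^e\mid p'^2\pm1$, so $n\in\{20,24,40\}$. If
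$p=3$, then $n'=5$ and $3^e\mid 25\pm1$, so $n=15$. If $p\ge5$, then
$p'\mid p^2+1$, whence $2m\ge(p-1)(p'-1)\ge48$ and
$pp'<\frac32(p-1)(p'-1)\le3m$.
\end{proof}

\begin{lemma}\label{lem:vdm}
Let $q$ be positive definite and $\Delta=4AC-B^2$. For distinct real numbers
$x_1,\dots,x_s$, with $s\ge2$,
\[
\bigl(q(x_1)\dotsm q(x_s)\bigr)^{s-1}\ge
s^{-s}\Delta^{s(s-1)/2}\prod_{i<j}(x_i-x_j)^2 .
\]
For $s=3$ and given $x_1,x_2,x_3$, equality holds for at most one pair
$\{\tau,\overline{\tau}\}$.
\end{lemma}

\begin{proof}
The numbers $w_j=(x_j-\tau)/(x_j-\overline{\tau})$ have modulus $1$, and
\[
|w_i-w_j|^2=\frac{\Delta(x_i-x_j)^2}{q(x_i)q(x_j)} .
\]
Hadamard's inequality for the Vandermonde determinant gives
$\prod_{i<j}|w_i-w_j|^2\le s^s$. For $s=3$, equality means that the $w_j$ form
an equilateral triangle. For each of its two orientations, this determines the
M\"obius map $x\mapsto w$ up to a rotation, and hence determines $\tau$. The two
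values so obtained are complex conjugates.
\end{proof}

\subsection{Heights}

Let $L$ be a Galois number field containing all the numbers under discussion.
For $p$ a prime or $\infty$, we write $\av{\,\cdot\,}_p$ for the average over
all embeddings of $L$ into $\overline{\Q}_p$, which carries its usual absolute
value. The product formula reads $\sum_p\av{\log|x|}_p=0$, and the absolute
logarithmic height is $h(x)=\sum_p\av{\log^+|x|}_p$. We put $h=h(\ga)>0$.

For $x\ne y$ let $\delta(x,y)=\log^+|x|+\log^+|y|-\log|x-y|$. This is
non-negative at the finite places and at least $-\log2$ at infinity, and
$\sum_p\av{\delta(x,y)}_p=h(x)+h(y)$. So for every $p\le\infty$ we have
Liouville's inequality
\begin{equation}\label{eq:liou}
\av{\max(0,\delta(x,y))}_p\le h(x)+h(y)+\log2 .
\end{equation}

\begin{lemma}\label{lem:height}
{\rm (i)} Under the hypotheses of Theorem~{\rm\ref{thm:ab}}, $h>0.12$.

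{\rm (ii)} With $D=[\Q^{\rm ab}(\ga):\Q^{\rm ab}]$ we have
$1/h\ll_\varepsilon D^{1+\varepsilon}$.
\end{lemma}

\begin{proof}
(i) We adapt the idea behind Schinzel's bound \cite{Sch1} for totally real and
CM fields. Put $u=\bigl|\log|\ga|\bigr|$, $a=\av{u}_\infty$ and
$b=\sum_{p<\infty}\av{u}_p$, so that $a+b=2h$. At a finite place
$\log^+|\tau|=u$.

Let $x=\tau-\overline{\tau}$ if $\tau$ is not real. Otherwise $\ga$ is totally
real, and we let $x=\ga-\ga^{-1}$. In both cases $x\ne0$,
$\sum_{p<\infty}\av{\log|x|}_p\le2b$, and $|x|\le4\sinh u$ in every complex
embedding. The product formula and the concavity of $\log\sinh$ give
$2b+\log(4\sinh a)\ge0$.

The derivative of $\log\sinh$ exceeds $2$ on $(0,0.24]$. So $a+b\le0.24$ would
imply $1\le4\sinh(a+b)\le4\sinh0.24<0.97$, which is false.

(ii) Amoroso and Zannier \cite{AZ} proved that
$h\ge cD^{-1}(\log\log5D/\log2D)^{13}$ with an absolute constant $c>0$.
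\end{proof}

\begin{lemma}\label{lem:rs}
Let $n=p^en'>144$ with $p$ prime, $e\ge1$ and $p\nmid n'$. There are integers
$r,s$ with $|r|\ne|s|$ and $|r|+|s|\le2\sqrt n$, and an element $\sigma$ of the
decomposition group of $p$ in the $n$-th cyclotomic field, such that
$\sigma(\zeta)^r=\zeta^s$ for every $n$-th root of unity $\zeta$.
\end{lemma}

\begin{proof}
The decomposition group consists of the maps $\zeta\mapsto\zeta^a$ with
$p\nmid a$ and $a$ congruent to a power of $p$ modulo $n'$. Choose
$a\equiv p\pmod{n'}$, with $a\equiv2\pmod{p^e}$ if $p$ is odd and
$a\equiv3\pmod{2^e}$ if $p=2$. By the box principle there are $r,s$, not both
zero, with $|r|,|s|\le\sqrt n$ and $ar\equiv s\pmod n$. We are done unless
$|r|=|s|$.

In that case $g=\gcd(n,a\pm1)\ge\sqrt n$ for one choice of sign. For $p\le3$ we
have $g\le12$, which is too small. For $p\ge5$, the number $g$ divides both
$n'$ and $p\pm1$, and $g^2\ge p^en'\ge pg$. This forces $g=n'=p+1$ and $e=1$.
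We then take instead $a=s=p+2$ and $r=1$.
\end{proof}

\section{Quadratic Fields}

We now prove Theorem~\ref{thm:quad}. By \cite{Vou,BHV} we may suppose that
$\tau$ is irrational, and by Lemma~\ref{lem:res}(iii) that
$n\not\equiv2\pmod4$. Let $\ga$ be $n$-defective.

Until \S~3.4, $\tau$ is imaginary and $q$ is positive definite. Then
$\Delta\ge3$ and $\Delta\equiv0,3\pmod4$. If $E_n$ is the discriminant of
$F_n$, Lemma~\ref{lem:vdm} gives
\begin{equation}\label{eq:low}
N\ge c_n\Delta^{m/2},\qquad c_n=(E_n/m^m)^{1/(m-1)} .
\end{equation}

\subsection{$\varphi(n)\ge10$}

If $m\ge24$, then $E_n\ge1$ gives $N>3^{m/2}/(1.2m)>9m^2$. As every $p\mid n$
satisfies $p\le2m+1$, this contradicts Lemma~\ref{lem:shape}.

Let $5\le m\le23$, so that $n$ has at most two odd prime factors. The formula
for the discriminant of the cyclotomic polynomial $\Phi_n$ gives
\[
E_n=\Bigl(n\prod_{p\mid n}p^{-1/(p-1)}\Bigr)^m\bigl(\Phi_n(1)\Phi_n(-1)\bigr)^{-1/2}.
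\]
Here $p^{-1/(p-1)}$ equals $1-1/p$ for $p=2$ and is at least $\frac56(1-1/p)$
for odd $p$. Hence $E_n\ge(25m/18)^m$ if $n$ is not a prime power, and
$E_n\ge(5m/3)^m/\sqrt{2m+1}$ if it is. In both cases $c_n>1.3$.

For $n=40$ we get $N>1.3\cdot3^4>100$, although $N\mid100$. By
Lemma~\ref{lem:shape} we are left with $N\mid p^2$, and
Lemma~\ref{lem:res}(ii) leaves three possibilities.
\begin{itemize}
\item $N\le p$. Then $N\le2m+1<3^{m/2}$.
\item $N=p^2$ and $q$ has a double root modulo $p$. Then $p\mid\Delta$, so
$N<\Delta^{m/2}$.
\item $N=p^2$ and $|Z|\ge2$. Then $2m\ge4(p-1)$, so $N\le(m/2+1)^2<3^{m/2}$.
\end{itemize}
Each of them contradicts (\ref{eq:low}).

\subsection{$n=7$ and $9$}

Only the six values of $n$ in Table~\ref{tab:small} remain.

\begin{table}[ht]
\caption{}\label{tab:small}
\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{||c|l|c|c|c||}\hline
$n$ & $F_n(X)$ & $E_n$ & $c_n$ & $N$ divides\\ \hline
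$7$ & $X^3+X^2-2X-1$ & $49$ & $7/\sqrt{27}$ & $49$\\ \hline
$9$ & $X^3-3X+1$ & $81$ & $\sqrt3$ & $9$\\ \hline
$15$ & $X^4-X^3-4X^2+4X+1$ & $1125$ & $>1.63$ & $225$\\ \hline
$16$ & $X^4-4X^2+2$ & $2048$ & $2$ & $4$\\ \hline
$20$ & $X^4-5X^2+5$ & $2000$ & $>1.98$ & $100$\\ \hline
$24$ & $X^4-4X^2+1$ & $2304$ & $>2.08$ & $36$\\ \hline
\end{tabular}
\end{center}
\end{table}

Once $N$ and $\Delta$ are known, we locate $q$ as follows. Apply
Lemma~\ref{lem:vdm} to all the roots of $F_n$ except one, say $\lambda$. This
gives
\begin{equation}\label{eq:val}
q(\lambda)\le\frac{4NF_n'(\lambda)^2}{\Delta E_n}\quad(m=3),\qquad
q(\lambda)\le\frac{\sqrt{27}\,N|F_n'(\lambda)|}{\Delta^{3/2}E_n^{1/2}}\quad(m=4).
\end{equation}
Moreover, with $x_0=-B/2A$ and any two roots $\lambda,\lambda'$,
\begin{equation}\label{eq:loc}
\sqrt A\,|\lambda-x_0|\le\sqrt{q(\lambda)},\qquad
\sqrt A\,|\lambda-\lambda'|\le\sqrt{q(\lambda)}+\sqrt{q(\lambda')} .
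\end{equation}

For $n=9$, (\ref{eq:low}) forces $\Delta=3$ and $N=9$, and is then an equality.
The polynomial $X^2-X+1$ has these invariants, and by the last part of
Lemma~\ref{lem:vdm} it is the only one. In the same way, $n=7$ and $N\le7$ give
only $q=X^2+X+1$, for which $N=7$.

Let $n=7$ and $N=49$. Then $q\equiv A(X-2)^2\pmod7$, so $7\mid\Delta$, and
(\ref{eq:low}) gives $\Delta=7$. By (\ref{eq:val}), the values of $q$ at the
roots $1.246\ldots$, $-0.445\ldots$ and $-1.801\ldots$ are at most $15.3$,
$3.1$ and $9.8$. Using the outer two roots in (\ref{eq:loc}) we find $A\le5$.
As $-7$ is not a square modulo $3$ or $5$, we have $A\in\{1,2,4\}$. The middle
root then gives $-3\le B\le10$. Since $B$ is odd and $B\equiv3A\pmod7$, the
polynomial $q$ is one of
\[
X^2+3X+4,\qquad 2X^2-X+1,\qquad 4X^2+5X+2 .
\]
The corresponding values of $F_7(\tau)$ are $7$, $-7(\tau+1)/4$ and
$7\tau^2/4$, and in each case $N=A^3|F_7(\tau)|^2=49$.

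\subsection{$n=15$, $16$, $20$ and $24$}

The case $n=16$ is excluded by (\ref{eq:low}). For $n=15$ and $n=20$ the set
$Z$ belonging to $p=5$ has one element. So $25\mid N$ would give $5\mid\Delta$
and $\Delta\ge15$, against (\ref{eq:low}). For $(n,p)=(15,3)$, $(20,2)$ and
$(24,3)$, the set $Z$ consists of the roots of an irreducible quadratic over
$\F_p$. In these cases the exponent of $p$ in $N$ is $0$ or $2$, and if it is
$2$ then $p\nmid\Delta$. Together with (\ref{eq:low}), this leaves
\[
(n,N,\Delta)=(15,45,4),\quad(20,20,3),\quad(24,36,4).
\]
The second triple is impossible, since $q$ would have a root modulo $5$ while
$-3$ is not a square modulo $5$.

Let $n=15$. By (\ref{eq:val}), the values of $q$ at $1.827\ldots$,
$1.338\ldots$ and $-1.956\ldots$ are at most $3.3$, $2.2$ and $19$. The outer
two roots give $A\le2$. Also $q\equiv A(X^2+X-1)\pmod3$ and $B^2+4=4AC$. If
$A=2$, then $x_0\in-\frac12+3\Z$, whereas the middle root gives $0.2<x_0<2.4$.
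If $A=1$, then $x_0\in1+3\Z$ and $-0.2<x_0<2.9$. Thus $\tau=1\pm\sqrt{-1}$, and
indeed $F_{15}(\tau)=3\mp6\sqrt{-1}$ has norm $45$.

Let $n=24$. Then $q\le6.6$ at $\pm1.931\ldots$, so $A=1$ and $q=(X-x_0)^2+1$
with $x_0\in\Z$. Also $q\le1.8$ at $\pm0.517\ldots$, so $x_0=0$. Thus
$\tau=\pm\sqrt{-1}$, and indeed $F_{24}(\tau)=6$.

With Lemma~\ref{lem:res}(iii), this establishes Table~\ref{tab:main}. For a
Lucas sequence over $k=\Q(\tau)$, Gauss's lemma shows that $q(X)$ is the norm
from $k$ of $\al\be X-\al^2-\be^2$. Hence $q(-2)$ is the square of the norm of
$\al+\be$. For the irrational entries of the table, $q(-2)$ lies in
$\{2,3,5,7,8,10,11,14,28\}$, which contains no square. This proves part (i).

\subsection{Real quadratic fields}

For part (ii), the reduction above leaves the odd $n\ge17$ and the multiples of
$4$ beyond $30$. For these $m\ge6$. Choose the sign of $q$ so that $q>0$ on
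$[-2,2]$. We use Minkowski's inequality
\[
\prod_j(x_j+y_j)^{1/m}\ge\prod_jx_j^{1/m}+\prod_jy_j^{1/m}\qquad(x_j,y_j>0)
\]
and the fact that the products $\prod_j(2\pm\lambda_j)$ are positive integers.

If both roots of $q$ lie on the same side of $[-2,2]$, then $q$ is a polynomial
in $2-X$, or in $2+X$, with three positive integer coefficients. So $N\ge3^m$.
Otherwise $q=|A|(4-X^2)+l(X)$, where $\deg l\le1$ and $l(\pm2)\ge1$. So
$N^{1/m}\ge1+\prod_j(4-\lambda_j^2)^{1/m}$. In all cases $N\ge2^m$, and for
$n=17$ we have $N\ge(1+17^{1/8})^8>17^2$.

This contradicts Lemma~\ref{lem:shape}. Indeed, $2^m>9m^2$ for $m\ge24$, and
$2^8>100$ deals with $n=40$. For $m\ge9$ we have $2^m>(2m+1)^2\ge p^2$. For
$m\le8$ and $n\ne17$ we have $p^2\le49<2^6$.

Finally, if $\ga$ has degree at most two, then $\tau$ is rational, imaginary
quadratic, or as in (ii). This gives (iii). \qed

\section{Abelian Fields}

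Let $\omega$ be the number of distinct prime factors of $n$. In a complex
embedding put $\rho=\min(|\ga|,|\ga|^{-1})$; we assume that always $\rho<1$.
Define
\[
K_\infty=\av{-\log(1-\rho^2)}_\infty,\qquad
K_p=\av{\max_\zeta\delta(\ga,\zeta)}_p\quad(p\mid n),
\]
where $\zeta$ runs over the primitive $n$-th roots of unity.

\begin{lemma}\label{lem:basic}
If $n>1$ and $\ga$ is $n$-defective, then
\[
\varphi(n)h\le2^{\omega-1}(K_\infty+2\log2)+\sum_{p\mid n}K_p+\log n .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\varphi(n)\log^+|\ga|-\log|\Phi_n(\ga)|$, so that
$\sum_p\av{\Lambda}_p=\varphi(n)h$. At a finite place $\Lambda=0$ unless
$|\ga|=1$. Because $\ga$ is $n$-defective, $\Lambda=0$ at every finite place
not dividing $n$.

Suppose that $p\mid n$ and $|\ga|=1$, and let $\zeta$ be a primitive $n$-th
root of unity nearest to $\ga$. Any other one, $\zeta'$, satisfies
$|\ga-\zeta'|\ge|\zeta-\zeta'|$. Hence
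\[
|\Phi_n(\ga)|\ge|\ga-\zeta|\,|\Phi_n'(\zeta)|\ge|\ga-\zeta|\,|n|_p ,
\]
and $\av{\Lambda}_p\le K_p-\log|n|_p$.

In a complex embedding, let $z=\ga^{\pm1}$ have modulus $\rho$. Then
\[
\Lambda=-\log|\Phi_n(z)|=-\sum_{j\mid n}\mu(n/j)\log|1-z^j|
\le2^{\omega-1}\log\frac{1+\rho}{1-\rho}\le2^{\omega-1}\log\frac4{1-\rho^2}.
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:close}
With $D=[\Q^{\rm ab}(\ga):\Q^{\rm ab}]$ and $n>144$, we have
\[
K_\infty\le D(2h+\log2),\qquad K_p\le D(2\sqrt n\,h+\log2)\quad(p\mid n).
\]
\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of $\ga$ over $\Q^{\rm ab}$. Let $k$ be an
abelian number field containing its coefficients and the $n$-th roots of unity.
For any automorphism $\sigma$ of $k$, the $D$ roots of $f^\sigma$ are
conjugates of $\ga$, and so have height $h$.

Since $k$ is abelian, complex conjugation induces the same automorphism $c$ of
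$k$ in every complex embedding. Let $\ga_1^*,\dots,\ga_D^*$ be the reciprocals
of the roots of $f^c$. In each complex embedding, one of the $\ga_j^*$ is the
reflection $1/\overline{\ga}$ of $\ga$. It differs from $\ga$ because $\rho<1$,
and $\delta(\ga,\ga_j^*)=-\log(1-\rho^2)$. Summing (\ref{eq:liou}) over the $j$
with $\ga_j^*\ne\ga$ gives the first bound.

Now let $p\mid n$ and take $r,s,\sigma$ from Lemma~\ref{lem:rs}. Lift $\sigma$
to the decomposition group of $p$ in $k$, and let $\ga_1',\dots,\ga_D'$ be the
roots of $f^\sigma$. Since $k$ is abelian, this group is the same for all
primes above $p$. So in every $p$-adic embedding, $\sigma$ is the restriction
of an automorphism of $\overline{\Q}_p$ over $\Q_p$, which is an isometry.

Consider an embedding in which $|\ga-\zeta|<1$. Applying that isometry, we find
a $j$ with $|\ga_j'-\sigma(\zeta)|=|\ga-\zeta|$. All these numbers are local
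units and $\sigma(\zeta)^r=\zeta^s$, so
\[
|\ga_j'^{\,r}-\ga^s|\le|\ga-\zeta| .
\]
For every $j$ the numbers $\ga_j'^{\,r}$ and $\ga^s$ are distinct, their
heights being $|r|h$ and $|s|h$. Thus
$\max_\zeta\delta(\ga,\zeta)\le\sum_j\delta(\ga_j'^{\,r},\ga^s)$ in every
$p$-adic embedding, and (\ref{eq:liou}) gives the second bound.
\end{proof}

By these two lemmas, if $n>144$ and $\ga$ is $n$-defective, then
\begin{equation}\label{eq:main}
\varphi(n)\le2\omega D\sqrt n+2^\omega D
+\frac{\bigl(2^{\omega-1}(D+2)+\omega D\bigr)\log2+\log n}{h}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Here $D\le2$, and $h>0.12$ by Lemma~\ref{lem:height}(i). If $\ga$ is
$n$-defective with $n>15000$, then (\ref{eq:main}) gives
\[
\frac{\varphi(n)}n\le\frac{4\omega}{\sqrt n}
+\frac{13.6\cdot2^\omega+11.6\,\omega+8.4\log n}{n}.
\]
For fixed $\omega$ the right side decreases with $n$. If $\omega\le5$, it is
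less than $0.202$, whereas $\varphi(n)/n\ge16/77>0.207$.

If $\omega\ge6$, then $n\ge30030\cdot17^{\omega-6}$ and
$\varphi(n)/n>0.19\,(16/17)^{\omega-6}$. At $\omega=6$, $n=30030$ the right
side is less than $0.18$. Each of its terms is divided by more than $3$ when
$\omega$ is raised by $1$ and $n$ is multiplied by $17$. So the inequality
fails in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}{\rm (i)}]
The quantities $2^\omega$, $\log n$ and $n/\varphi(n)$ are
$O_\varepsilon(n^\varepsilon)$. By (\ref{eq:main}) and
Lemma~\ref{lem:height}(ii),
$n^{1-\varepsilon}\ll_\varepsilon D\sqrt n+D^{2+\varepsilon}$ for every
$\varepsilon>0$. The result follows.
\end{proof}

\section{An Almost Linear Bound}

To prove Theorem~\ref{thm:gen}(ii) we estimate $K_\infty$ and $K_p$ by means of
discriminants. Let $f\in\Z[X]$ be the primitive minimal polynomial of $\ga$.
Its Mahler measure is $M(f)=e^{dh}$.

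\begin{lemma}\label{lem:disc}
Under the hypotheses of Theorem~{\rm\ref{thm:gen}(ii)},
\[
K_\infty\le8dh+4\log2d,\qquad K_p\le12dh+3\log3d\quad(p\mid n).
\]
\end{lemma}

\begin{proof}
Let $g=f$ if $f(1/\ga)=0$, and $g=X^df(1/X)f(X)$ otherwise. Then $g\in\Z[X]$ is
squarefree of degree $t\le2d$, and $M(g)\le e^{2dh}$. Its roots form $t/2$
pairs $z$, $z^*=1/\overline{z}$ with $|z|<1$.

We follow Mahler's root separation argument \cite{Mah}. In the Vandermonde
matrix of the roots, subtract the row of each $z$ from that of $z^*$ and divide
the result by $z^*-z$. The new entries have modulus at most $t|z^*|^{t-1}$.
Hadamard's inequality now gives
\[
1\le|\disc g|^{1/2}\le t^tM(g)^{t-1}\prod|z-z^*| .
\]
As $\prod|z|\ge1/M(g)$, we obtain $\prod(1-|z|^2)\ge(tM(g))^{-t}$. Each pair
contains at most two conjugates of $\ga$, so $K_\infty\le(2t/d)\log(tM(g))$.
This is the first bound.

Let $p\mid n$. If $p=2$ and $4\nmid n$, put $\psi(X)=-X^2$. Otherwise put
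$\psi(X)=\eta X$, where $\eta$ is a primitive $p$-th root of unity. Let $R$ be
the resultant of $f$ and $f_1=f\circ\psi$. It is non-zero: in the first case
because $-\ga^2$ has height $2h$, and in the second by hypothesis.

We have $|\disc(ff_1)|=|\disc f|\,|\disc f_1|\,|R|^2\ge|R|^2$. Apply Mahler's
inequality $|\disc g|\le t^tM(g)^{2t-2}$ to $g=ff_1$, which has degree $t\le3d$
and measure $e^{2dh}$. In every complex embedding this gives
\[
\log|R|\le U,\qquad\text{where }U=\tfrac32d\log3d+6d^2h .
\]
Now $R$ is an integer of the $p$-th cyclotomic field, which has only one prime
above $p$. Taking the norm, we get $-\log|R|_p\le U$.

Let $\ga_i\in\overline{\Q}_p$ be a root of $f$, let $\zeta$ be a nearest
primitive $n$-th root of unity, and suppose that $|\ga_i-\zeta|<1$. Call $\psi$
{\it good} for $\ga_i$ if $\psi(\zeta)$ is conjugate to $\zeta$ over $\Q_p$. In
that case $f$ has a root at distance $|\ga_i-\zeta|$ from $\psi(\zeta)$, and so
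$|f_1(\ga_i)|\le|\ga_i-\zeta|$. By Gauss's lemma, $|R|_p$ is at most the
product of $|f_1(\ga_i)|$ over any set of roots $\ga_i$ of absolute value $1$.
Hence the sum of $\delta(\ga_i,\zeta)$ over the roots for which $\psi$ is good
is at most $U$.

In the first case $\psi$ is always good, since $-\zeta^2$ is the image of
$\zeta$ under Frobenius. In the second, $\psi$ is good whenever $\eta\zeta$ has
order $n$. For given $\zeta$ this holds for all $\eta$ if $p^2\mid n$, and for
$p-2$ of the $p-1$ values of $\eta$ otherwise, when $p$ is odd. So at least
half of the choices are good. Averaging over $\eta$ gives $dK_p\le2U$, which is
the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}{\rm (ii)}]
Lemmas~\ref{lem:basic} and~\ref{lem:disc} give
\[
\varphi(n)\ll2^\omega d+\frac{2^\omega\log3d+\log n}{h},
\]
and $1/h\ll_\varepsilon d^{1+\varepsilon}$ by Lemma~\ref{lem:height}(ii). Hence
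$n^{1-\varepsilon}\ll_\varepsilon d^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{proof}

We close with the two examples promised in \S~1.

First, let $d\ge2$ and let $\ga$ be the positive root of $X^d-X-1$. This
polynomial is irreducible \cite{Sel} and not reciprocal, so it has no root of
modulus $1$. A root $z$ with $|z|=\ga$ has $|z+1|=\ga+1$, and so $z=\ga$. It
follows that no quotient of two distinct roots is a root of unity. Since
$\ga^{d-1}-1=1/\ga$ is a unit, $\ga$ is $(d-1)$-defective. Thus the exponent in
Theorem~\ref{thm:gen}(ii) cannot be less than $1$.

Secondly, let $t\ge2$, $D=2^t-1$ and $\ga=2^{1/D}$. As $D$ is odd, $\ga$ has
degree $D$ over $\Q^{\rm ab}$. For $n=tD$ the number $\ga^n-1=D$ divides $n$,
so $\ga$ is $n$-defective. Here $n>D\log_2D$.

\end{document}
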